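\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\len}{\mathop{\rm length}}

\begin{document}
\title{First integrals of holomorphic foliations\\ on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 32S65, 32M25, 53D17}

\section{Introduction}

A theorem of Malgrange \cite{Mal1} says that an integrable holomorphic $1$-form whose zero set has codimension at least three is locally a multiple of an exact form. He extended this to foliations of codimension $q$ which are defined by $q$ one-forms \cite{Mal2}, but in higher codimension that is a real restriction, since the conormal sheaf need not be free. On singular spaces the results known to us concern codimension one: Cerveau and Lins Neto treat complete intersections \cite{CL1}, and Spicer and Svaldi certain threefold singularities \cite{SS}. In this paper we prove a theorem of Malgrange's type in every codimension, on an arbitrary irreducible germ $X\subset\C^N$, and with no assumption on the conormal sheaf. Let $c$ be the codimension of $X$, $p$ the dimension of the leaves, and $W$ the set where either $X$ or the foliation is singular. We show that if $\dim W\le p-c-2$, then the foliation is given by a holomorphic map from the normalization of $X$ to $\C^q$ which is a submersion outside $W$.

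The argument makes no use of differential forms. Instead we study the pairs of nearby points on the same leaf, as Bost \cite{Bost} and Bogomolov and McQuillan \cite{BM} did in their algebraicity theorems. A finiteness argument of the kind used by Grothendieck \cite{SGA} and Faltings \cite{Fal} to algebraize formal objects shows that these pairs lie on an analytic germ of the right dimension. We then intersect with a diagonal, in the manner of Fulton and Hansen \cite{FH}, and find that this germ is an equivalence relation whose quotient is smooth.

Cones of matrices of rank one show that the inequality cannot be relaxed for any value of $c$. It is not the last word for every class of singularity: for codimension one foliations on complete intersections the hypotheses of \cite{CL1} do not deteriorate as $c$ grows. As applications we show that a foliation with $p\ge c+2$ and $q\ge 2$ on a complete intersection has no isolated singular points, and we bound from below the singular set of a foliation on any projective variety.

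Finally we turn to Poisson geometry, where foliations on singular spaces arise as the symplectic foliations of degeneracy loci. We obtain a lower bound for the locus where the rank drops on every Poisson subvariety of projective space. This has the shape of Bondal's conjecture \cite{Bea}, \cite{DPPT}, but it is weaker by the term $c$, and we do not prove that conjecture.

\section{Foliations}

\subsection{Basics}

Let $X\subset(\C^N,0)$ be a reduced irreducible analytic germ of dimension $n$ and codimension $c=N-n$. We use the same letter for a germ and for a small representative, which we shrink when necessary. A {\it foliation} on $X$ is a coherent sheaf $\F$ of holomorphic vector fields (derivations of $\OO_X$) which is closed under the Lie bracket. Each of these is the restriction of a vector field on $\C^N$ tangent to $X$, and so $\F$ spans a subspace $\F_x\subset\C^N$ at each point. The generic dimension $p$ of $\F_x$ is the {\it rank} and $q=n-p$ is the {\it codimension}. We assume $p,q>0$ and put
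$$W_0=\{x:\dim\F_x<p\},\qquad W=W_0\cup{\rm Sing}\,X,\qquad U=X\setminus W.$$
We call $\F$ {\it saturated} if it contains every vector field which lies in $\F$ over $U$.

Near a point $u\in U$ the Frobenius theorem divides $X$ into $p$-dimensional plaques. The pairs of points on a common plaque form a germ of manifold $G_u\subset X\times X$ at $(u,u)$, of dimension $n+p$. Our main hypothesis will be
\begin{equation}
\dim W\le p-c-2.
\label{hyp}
\end{equation}
We may suppose that $0\in W$, for otherwise the Frobenius theorem tells us everything. Let $\nu:X^\nu\rightarrow X$ be the normalization. It is an isomorphism over $U$ and has a single point over the origin, which we also call $0$. A {\it first integral} is a holomorphic function on $X^\nu$ annihilated by $\F$ on $U$.

Apart from standard local analytic geometry, for which see \cite{Fis}, we need two theorems. The first is Gabrielov's rank theorem \cite{Gab}, \cite{BCR}.

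\vskip .2cm
\noindent (A) {\it Let $Y$ be a reduced irreducible germ and $e:(Y,0)\rightarrow(\C^k,0)$ a holomorphic map of generic rank $r$. If the image of $\C[[z_1,\dots,z_k]]$ in $\hat\OO_{Y,0}$ has Krull dimension $r$, then the holomorphic germs $g$ with $g\circ e=0$ define an irreducible analytic germ of dimension $r$.}
\vskip .2cm

The Krull dimension here is always at least $r$. The second result is Grothendieck's connectedness theorem (\cite{SGA}, XIII, Th\'eor\`eme 2.1). It is stated there for complete local rings, and applies to analytic germs because an irreducible germ remains irreducible on completion.

\vskip .2cm
\noindent (B) {\it Let $Y$ be an irreducible germ of dimension $d$, and $V\subset Y$ the zero set of $r$ holomorphic functions vanishing at the base point. If $V$ is reducible, then each of its components meets some other component in dimension at least $d-r-1$.}

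\subsection{The graph}

In general the manifolds $G_u$ do not lie on any analytic germ of their own dimension: think of a linear vector field on $\C^2$ whose eigenvalues have an irrational ratio. We show first that they do when $W_0$ is small. The singularities of $X$ play no role at this stage.

\begin{prp}\label{graph}
Suppose that $\dim W_0\le p-c-2$. Then there is an irreducible germ $\Gamma\subset X\times X$ at $(0,0)$, of dimension $n+p$, which contains $G_u$ for all $u\in U$ near $0$. For each $v\in\F$ the vector fields $(v,0)$ and $(0,v)$ are tangent to $\Gamma$.
\end{prp}

\begin{prf}
Let $v_1,\dots,v_m$ generate $\F$ at $0$, and use their flows to define
$$e:X\times\C^m\rightarrow X\times X,\qquad e(x,a)=\Big(x,\ \exp\big(\textstyle\sum a_\mu v_\mu\big)(x)\Big).$$
Near $(u,0)$ with $u\in U$ this is a submersion onto $G_u$, so its generic rank is $n+p$. Let $\Gamma$ be defined by the germs $g$ with $g\circ e=0$. It is irreducible and contains the $G_u$. If $g$ is such a germ, then its derivatives along $(v,0)$ and $(0,v)$ vanish on the $G_u$ and hence also pull back to zero. It remains to find $\dim\Gamma$, and for this we shall use (A).

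Let $A=\hat\OO_{X,0}$, a domain with maximal ideal $\mathfrak m$ and fraction field $K$. Write
$$e(x,a)=(x,x+\eta(x,a)),\qquad \eta_i=\lambda_i+O(a^2),\qquad \lambda_i=\sum_\mu a_\mu v_\mu^i(x)$$
for $1\le i\le N$. The image of the formal power series ring is the complete local ring $B=A[[\eta_1,\dots,\eta_N]]\subset A[[a]]$, and we must prove that $\dim B\le n+p$. Filter $B$ by the ideals $B_j=B\cap(a)^j$. The associated graded ring $R$ consists of leading terms in $a$, and
$$S=A[\lambda_1,\dots,\lambda_N]\ \subset\ R\ \subset\ A[a].$$
The linear forms $\lambda_i$ span a $p$-dimensional space over $K$. Thus $S$ has dimension $n+p$ at its graded maximal ideal $\mathfrak N=\mathfrak m+S_+$.

We claim that $R$ is a finite $S$-module. Suppose that $\lambda_1,\dots,\lambda_p$ are independent over $K$. The flows preserve the leaves, so all minors of order $p+1$ of $\partial\eta/\partial a$ vanish. In $K[[a]]$ the series $\eta_1,\dots,\eta_p$ are part of a system of coordinates, and it follows that each $\eta_i$ is a power series in these $p$. Hence every leading term lies in $K[\lambda_1,\dots,\lambda_p]$.

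Now let $\mathfrak w\subset A$ be the ideal of $W_0$, and $\mathfrak q$ a prime which does not contain it. Over $A_{\mathfrak q}$ some $p$ of the $\lambda_i$ are part of a basis of the linear forms in $a$, and they span the others. Therefore
$$K[\lambda]\cap A_{\mathfrak q}[a]=A_{\mathfrak q}[\lambda],$$
and so the elements of $R$ are rational functions on ${\rm Spec}\,S$ which are regular outside the zero set of $\mathfrak wS$. But $S$ is generated over $A$ by $N$ elements, which gives
$$\dim S/\mathfrak wS\le\dim W_0+N\le n+p-2.$$
Since $S$ is an excellent graded domain, $\mathfrak w$ generates an ideal of height at least two both in $S$ and in its normalization. Thus $R$ lies in the normalization, which is finite over $S$. This proves the claim.

Consequently there is a $j_0$ such that $R_{j+1}=S_1R_j$ for $j\ge j_0$. If $\mathfrak n$ is the maximal ideal of $B$, this gives $B_{j+1}\subset\mathfrak nB_j+B_{j+2}$, and so $B_j\subset\mathfrak n^{j-j_0}+B_k$ for every $k$. The ideals $B_k$ have zero intersection and $B$ is complete, so by Chevalley's lemma they eventually lie in any given power of $\mathfrak n$. Hence $B_j\subset\mathfrak n^{j-j_0}$, and
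\begin{align*}
\len B/\mathfrak n^{j-j_0}&\le\len B/(\mathfrak m^jB+B_j)\\
&\le\len R/(\mathfrak m^jR+R_{\ge j})\\
&\le\len R/\mathfrak N^{2j}R=O(j^{n+p}).
\end{align*}
So $\dim B\le n+p$, and (A) gives $\dim\Gamma=n+p$.
\end{prf}

\subsection{The diagonal}

For the rest of this section we assume (\ref{hyp}). A priori $\Gamma$ could have several branches through a point $(u,u)$, so we pass to its normalization $\tG$. This is an irreducible germ at a point $o$, with two projections $s,t:\tG\rightarrow X$. The vector fields $(v,0)$ and $(0,v)$ lift to $\tG$, since their flows do. The branch $G_u$ determines a point $\delta(u)\in\tG$ near which $\tG$ is isomorphic to $G_u$, and $\delta:U\rightarrow\tG$ is holomorphic.

\begin{lemma}\label{branch}
For $u\in U$ near $0$, the point $\delta(u)$ is the only point of $\tG$ over $(u,u)$. In other words, $\Gamma$ coincides with $G_u$ near $(u,u)$.
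\end{lemma}

\begin{prf}
The set $E=\{s=t\}\subset\tG$ is defined by $N$ equations and is finite over $X$. Near $\delta(u)$ it is the manifold $\delta(U)$. So the closure $D$ of $\delta(U)$ is a component of $E$, and the part of $D$ over $U$ is precisely $\delta(U)$. If $E$ had another component, then by (B) one of them would meet $D$ in dimension at least
$$n+p-N-1=p-c-1>\dim W.$$
The intersection would then contain a point $\delta(u)$. This is impossible because $E$ is smooth there.
\end{prf}

We can now extend the smoothness of $\tG$ away from the diagonal.

\begin{prp}\label{smooth}
If $\gamma\in\tG$ is near $o$ and $s(\gamma),t(\gamma)\in U$, then $\tG$ is smooth at $\gamma$ and $t$ is a submersion there.
\end{prp}

\begin{prf}
Let $J\subset\tG$ be the analytic set where the kernel of $dt$ on the Zariski tangent space has dimension greater than $p$. It does not meet $\delta(U)$, so by Lemma \ref{branch} the intersection $J\cap E$ lies over $W$. This intersection is cut out in $J$ by $N$ equations, and therefore near $o$
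$$\dim J\le\dim W+N\le n+p-2.$$

Take coordinates $z_1,\dots,z_n$ on $U$ near $t(\gamma)$, and functions $w_1,\dots,w_p$ near $s(\gamma)$ which restrict to coordinates on the plaques. Consider the map $\Phi=(w\circ s,z\circ t)$ to $\C^{n+p}$. At a point near $\gamma$ and outside $J$ the tangent space has dimension at most $n+p$. So $\tG$ is smooth there, $t$ is a submersion, and $\ker dt$ is spanned by the lifts of the fields $(v,0)$. Thus $\Phi$ is a local isomorphism outside $J$.

The coordinate vector fields of $\C^{n+p}$ therefore lift to vector fields $\zeta_i$ on the complement of $J$. Since $\tG$ is normal and $J$ has codimension at least two, they extend across $J$, and they still satisfy $\zeta_i(\Phi_j)=\delta_{ij}$. A reduced space of dimension $n+p$ which has $n+p$ vector fields independent at a point is smooth at that point \cite{Ros}. Hence $\tG$ is smooth at $\gamma$ and $\Phi$ is a local isomorphism there as well.
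\end{prf}

\subsection{Transitivity}

The closure of an equivalence relation is not usually transitive. For the radial foliation of $\C^2$, for instance, every point becomes related to the origin. A second application of (B) excludes this behaviour.

\begin{prp}\label{trans}
If $x,x',y$ are near $0$ and $(x,y),(x',y)\in\Gamma$, then $(x,x')\in\Gamma$.
\end{prp}

\begin{prf}
Consider
$$P=\{(\gamma,\gamma'):t(\gamma)=t(\gamma')\}\subset\tG\times\tG,$$
and write $x=s(\gamma)$, $x'=s(\gamma')$ and $y=t(\gamma)$. The map $(x,x',y):P\rightarrow X^3$ is finite. Let $M$ be a component of $P$ containing the irreducible germ $\{(\gamma,\gamma):\gamma\in D\}$. Near $(\delta(u),\delta(u))$ the set $P$ is the manifold of triples on a common plaque. So $(x,x')\in\Gamma$ holds on open subsets of $M$ arbitrarily close to the base point, and hence on the whole of $M$. It is enough to prove that $P=M$.

Now $P$ is defined by $N$ equations in an irreducible germ of dimension $2(n+p)$. If $P\ne M$, then by (B) there is an irreducible germ $Q$, contained in $M$ and in another component, with
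$$\dim Q\ge 2(n+p)-N-1=n+2p-c-1.$$
The set $P$ is singular along $Q$. On the other hand, by Proposition \ref{smooth} it is smooth wherever $x,x'$ and $y$ all lie in $U$, being there a fibre product of submersions. So one of these three points lies in $W$ along the whole of $Q$. Whichever one it is, the remaining two define a point of $\Gamma$, because $Q\subset M$. It follows that
$$\dim Q\le\dim W+\dim\Gamma\le n+2p-c-2,$$
which is a contradiction.
\end{prf}

In particular we can control the set $\Gamma_0=\{x:(x,0)\in\Gamma\}$ of points related to the origin. By the proposition $\Gamma_0\times\Gamma_0\subset\Gamma$. If $u\in\Gamma_0\cap U$, then Lemma \ref{branch} shows that near $u$ the set $\Gamma_0$ is contained in the plaque through $u$. Since $\dim W<p$, we conclude that
\begin{equation}
\dim\Gamma_0\le p.
\label{fibre}
\end{equation}

\subsection{First integrals}

With (\ref{fibre}) we can represent the equivalence classes as branched coverings of $\C^p$. The coefficients of their equations are the functions we want.

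\begin{thm}\label{main}
Let $\F$ be a foliation of rank $p$ and codimension $q$ on a reduced irreducible germ $X\subset(\C^N,0)$ of codimension $c$. If $\dim W\le p-c-2$, then there is a holomorphic map $f:(X^\nu,0)\rightarrow(\C^q,0)$, all of whose fibres have dimension $p$, such that $f$ is a submersion on $U$ and $\F=\ker df$ there.
\end{thm}

\begin{prf}
By (\ref{fibre}) there is a linear map $\ell:\C^N\rightarrow\C^p$ whose kernel meets the germ $\Gamma_0$ only at $0$. Since $\tG$ is normal, $t$ lifts to a map to $X^\nu$, which we also denote by $t$. Then
$$\pi=(\ell\circ s,t):\tG\rightarrow\C^p\times X^\nu$$
is a finite map between normal irreducible germs of the same dimension, and so is a branched covering. For $\theta\in(\C^N)^*$, $z\in\C^N$ and $y\in X^\nu$ define the holomorphic function
$$\chi(\theta,z,y)=\prod_{\pi(\gamma)=(\ell(z),y)}\langle\theta,z-s(\gamma)\rangle,$$
where the points $\gamma$ are counted with multiplicity. It has three properties.

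\noindent (i) If $\chi(\theta,z,y)=0$ for all $\theta$, then one factor vanishes identically and so $(z,\nu(y))\in\Gamma$.

\noindent (ii) We have $\chi(\theta,\nu(y),y)=0$. For $y\in U$ this comes from the factor $\gamma=\delta(y)$, and in general it follows by continuity.

\noindent (iii) As a function of $y$ it is a first integral. Indeed the lift of $(0,v)$ to $\tG$ projects under $\pi$ to $(0,v)$ and annihilates $s$. So $v$ annihilates each factor wherever $\pi$ is unbranched.

By (iii) the Taylor coefficients $c_\alpha(y)$ of $\chi$ in $(\theta,z)$ are first integrals. The differences $c_\alpha(y)-c_\alpha(y')$ generate an ideal in the local ring of $X^\nu\times X^\nu$, and finitely many of them suffice. Let $\rho$ be the map whose components are these finitely many $c_\alpha$. By Krull's intersection theorem $\chi(\theta,z,y)-\chi(\theta,z,y')$ lies in the ideal generated by the components of $\rho(y)-\rho(y')$. Putting $z=\nu(y')$ and using (i) and (ii), we see that for $y,y'$ near $0$
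\begin{equation}
\rho(y)=\rho(y')\quad\Longrightarrow\quad(\nu(y'),\nu(y))\in\Gamma.
\label{sep}
\end{equation}

From (\ref{fibre}) and (\ref{sep}) the fibre of $\rho$ through $0$ has dimension at most $p$. The fibres contain the plaques, and $U$ is dense, so by semicontinuity all fibres near $0$ have dimension exactly $p$. By Remmert's rank theorem \cite{Fis} the image of $\rho$ is an irreducible analytic germ of dimension $q$. Let $T$ be its normalization and $f:X^\nu\rightarrow T$ the lift of $\rho$.

The map $f$ is constant on plaques. If $\Sigma$ is a small $q$-dimensional disc transverse to the foliation at $u\in U$, then (\ref{sep}) and Lemma \ref{branch} show that $f$ is injective on $\Sigma$. Since $T$ is normal and of dimension $q$, it follows that $f$ maps $\Sigma$ isomorphically onto an open subset. Thus $T$ is smooth at $f(u)$ and $f$ is a submersion at $u$ with kernel $\F_u$.

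Finally, the fibre of $f$ through $0$ has dimension $p>\dim W$, so it contains points of $U$ arbitrarily close to $0$. Hence $T$ is smooth at $f(0)$, and we may identify it with $(\C^q,0)$.
\end{prf}

\begin{rmk}
When $X$ is normal the first integrals are holomorphic on $X$ itself. The conormal bundle of the foliation on $U$ is trivialized by $df_1,\dots,df_q$, so the freeness which is assumed in \cite{Mal2} appears here as part of the conclusion. For $c=0$ and $q=1$ the condition (\ref{hyp}) says that $W$ has codimension at least three, as in \cite{Mal1}.
\end{rmk}

\section{Special cases}

\subsection{Matrices of rank one}\label{rankone}

For $c\ge0$ let $X\subset\C^{2c+2}$ be the set of $2\times(c+1)$ matrices of rank at most one. It is normal, of dimension $c+2$ and codimension $c$, and is smooth away from the origin. Taking the image of a matrix gives a submersion $X\setminus\{0\}\rightarrow\PP_1$. Its fibres are the orbits of $GL(c+1,\C)$ acting on the right, so they are the leaves of a foliation with $p=c+1$ and $W=\{0\}$. We have
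$$\dim W=p-c-1.$$
Every leaf has the origin in its closure, and so every first integral is constant.

Multiplying both $X$ and the leaves by $\C^k$ increases $p$ and $\dim W$ by $k$. Thus for each $c\ge0$ and each $p>c$, Theorem \ref{main} becomes false if the right hand side of (\ref{hyp}) is increased by one.

\begin{ex}
The theorem does apply to cones which are not complete intersections. The decomposable elements of $\Lambda^2\C^5$ form a normal cone with $n=7$ and $c=3$, singular only at the vertex. A germ of codimension one foliation on it with $\dim W\le1$ therefore has a non-constant holomorphic first integral.
\end{ex}

\subsection{Complete intersections}

On a complete intersection the critical set of a map to $\C^q$ cannot be very small. Together with the theorem this gives a bound which holds for all foliations.

\begin{prp}\label{ci}
Let $\F$ be a saturated foliation on an irreducible complete intersection germ $X$ of codimension $c$. If $0\in W$, then
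$$\dim W\ge\min(p-c-1,\ q-1).$$
\end{prp}

\begin{prf}
Suppose that $\dim W\le p-c-2$. Then $X$ is smooth in codimension one, and hence normal. Extend the map $f$ of Theorem \ref{main} to $\C^N$, let $g_1,\dots,g_c$ generate the ideal of $X$, and let $C\subset\C^N$ be the critical set of $(g,f):\C^N\rightarrow\C^{c+q}$. Since $f$ is a submersion on $U$, we have $C\cap X\subset W$.

If $0\notin C$, then $X$ is smooth and $\ker df$ is a regular foliation. As $\F$ is saturated it coincides with this one, contrary to $0\in W$. So $0\in C$. By the usual bound for determinantal loci $C$ has codimension at most $N-(c+q)+1$, that is, dimension at least $c+q-1$. Imposing the $c$ equations $g_i=0$ gives $\dim W\ge q-1$.
\end{prf}

In particular, if $p\ge c+2$ and $q\ge2$, then $W$ has no isolated points. On an isolated hypersurface singularity, for example, every foliation with $p\ge3$ and $q\ge2$ is singular along a curve through the origin. The case $c=0$ and $p=q=2$ is the question of isolated singularities on $\C^4$ raised in \cite{CL2}.

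\subsection{Projective varieties}\label{proj}

Now let $X\subset\PP_N$ be an irreducible projective variety of codimension $c$, with a foliation $\F$ of rank $p$ and codimension $q>0$. Define $W_0$ and $W$ as before, and give the empty set dimension $-1$.

The affine cone $\hat X\subset\C^{N+1}$ is an irreducible germ at the vertex, again of codimension $c$. The vector fields on $\hat X$ which project into $\F$ over $U$ form a foliation $\hat\F$ of rank $p+1$, which contains the Euler field. A section of $\F$ on an affine chart $x_i\ne0$ lifts to the cone over that chart, and it extends to $\hat X$ after multiplication by a power of $x_i$. So the sets $W_0$ and $W$ for $\hat\F$ are contained in the cones over the corresponding sets for $\F$, with the vertex included. Passing to the cone raises the rank by one and these dimensions by at most one, and hence preserves our hypotheses.

\begin{prp}\label{global}
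With this notation,

\noindent (i) $\dim W\ge p-c-1$;

\noindent (ii) if $\dim W_0\le p-c-2$, then the general leaf of $\F$ is algebraic.
\end{prp}

\begin{prf}
(i) If the inequality fails, Theorem \ref{main} provides a non-constant first integral at the vertex of the normalization of $\hat X$. It is constant along the rays of the cone and continuous at the vertex, which is a contradiction.

\noindent (ii) Proposition \ref{graph} gives a germ $\Gamma\subset\hat X\times\hat X$ to which the Euler fields of both factors are tangent. It is therefore a cone, and is algebraic by Chow's theorem. Its fibre over a general point $u$ is an algebraic set of dimension $p+1$ which contains the plaque of $\hat\F$ through $u$. So the corresponding leaf of $\F$ has Zariski closure of dimension $p$.
\end{prf}

For $X=\PP_N$ the bound in (i) is a well-known consequence of the Baum--Bott residue theorem \cite{BB}. For $c>0$ equality holds for the Segre variety $\PP_1\times\PP_c$, fibred over its first factor, which is the projective version of Section \ref{rankone}.

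\section{Poisson subvarieties}

\subsection{Casimir functions}

Let $M$ be a holomorphic Poisson manifold and $D_{2k}\subset M$ the locus where the Poisson tensor has rank at most $2k$. A {\it Poisson subvariety} is one to which all Hamiltonian vector fields are tangent. The components of $D_{2k}$ are examples, and they are often singular.

Suppose that $Z$ is an irreducible germ of Poisson subvariety, of codimension $c$ and generic rank $2k$, with $0<2k<\dim Z$. The Hamiltonian vector fields generate a foliation of rank $2k$ on $Z$, for which $W_0=Z\cap D_{2k-2}$, and its first integrals are the Casimir functions on the normalization. So if both $Z\cap D_{2k-2}$ and ${\rm Sing}\,Z$ have dimension at most $2k-c-2$, then by Theorem \ref{main} there are $\dim Z-2k$ Casimir functions whose differentials define the symplectic foliation outside these two sets. In particular the symplectic leaves of rank $2k$ in the smooth part of $Z$ are locally closed.

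\subsection{Projective space}

Bondal's conjecture asserts that on a Fano manifold $D_{2k}$ has a component of dimension at least $2k+1$ whenever $2k<\dim M$. Druel, Pereira, Pym and Touzet have proved it in dimension five, and their paper \cite{DPPT} describes the earlier cases. We use one of their results (see the introduction to \cite{DPPT}): {\it if a compact K\"ahler Poisson manifold $M$ contains closed subvarieties $Y'\subset Y$ such that $Y\setminus Y'$ is a symplectic leaf and $Y'$ has codimension at least two in $Y$, then $h^{0,\dim Y}(M)>0$.}

\begin{prp}\label{poisson}
Give $\PP_N$ any holomorphic Poisson structure, and let $Z$ be an irreducible Poisson subvariety of codimension $c$ and generic rank $2k>0$. Then
$$\dim(Z\cap D_{2k-2})\ge 2k-c-1.$$
\end{prp}

\begin{prf}
Suppose not. Then the general symplectic leaf in $Z$ is algebraic: this is clear if $\dim Z=2k$, and otherwise it follows from Proposition \ref{global}(ii). Its closure $Y$ is an irreducible Poisson subvariety of dimension $2k$. Put $Y'=Y\cap D_{2k-2}$. Near any point of $Y\setminus Y'$ the variety $Y$ is the product of a $2k$-dimensional leaf and a reduced point. So $Y\setminus Y'$ is a connected manifold in which every leaf is open, and is therefore a single leaf. By assumption $Y'$ has codimension at least $c+2\ge2$ in $Y$. The result just quoted gives $h^{0,2k}(\PP_N)>0$, which is false.
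\end{prf}

For $Z=\PP_N$ we recover the bound of Polishchuk and Beauville \cite{Bea} for the largest degeneracy locus. The proposition applies to every Poisson subvariety, whatever its singularities, but to reach Bondal's bound one would have to remove the term $c$. Section \ref{rankone} shows that this term cannot be removed from Theorem \ref{main}, so such an argument would need more of the Poisson structure than its foliation.

\end{document}
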